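\documentclass[10pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Normal subgroup growth and finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that normal subgroup growth of type $n^{\log n}$, the fastest possible for a finitely generated group, passes from a subgroup of finite index to the whole group. This solves a problem of Barnea and Schlage-Puchta. It follows from an inequality valid for all rates of growth, which also shows that if a group has polynomial normal subgroup growth, then each subgroup of finite index has at most $n^{c\log\log n}$ normal subgroups of index at most $n$. We interpret these results in terms of reflexible dessins d'enfants, and give an example showing that our main estimate for finite groups is sharp up to a constant factor.
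\end{abstract}

\section{Introduction}

The {\sl normal subgroup growth\/} of a group $\Gamma$ is the behaviour of the number $s_n(\Gamma)$ of its normal subgroups of index at most $n$. (If $\Gamma$ is profinite we count open subgroups; see~\cite{LS} for background. Logarithms are to base $2$ unless otherwise indicated.) Lubotzky~\cite{Lub} showed that $\log s_n(\Gamma)=O((\log n)^2)$ for every finitely generated group $\Gamma$, and Mann~\cite{Man} showed that non-abelian free groups attain this order of magnitude. As in~\cite{BSP}, we say that the growth has {\sl type\/} $n^{\log n}$ if $\log s_n(\Gamma)$ is $O((\log n)^2)$ but not $o((\log n)^2)$.

If $\Delta$ has finite index in $\Gamma$, then by taking intersections one sees that $\Gamma$ cannot have many more normal subgroups than $\Delta$. The converse is harder, since a normal subgroup of $\Delta$ need not be normal in $\Gamma$, and many such subgroups can have the same core. Lubotzky and Segal~\cite[Problem~4(a)]{LS} asked whether polynomial normal subgroup growth passes from $\Gamma$ to $\Delta$. At the other extreme, Barnea and Schlage-Puchta~\cite[Problem~2]{BSP} recorded the long-standing problem of whether growth of type $n^{\log n}$ passes from $\Delta$ to $\Gamma$.

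The second problem has been solved under various assumptions which make $\Delta$ resemble a free group. M\"uller and Schlage-Puchta~\cite{MSP} and Gerdau dealt with normal subgroups $\Delta$ having a non-abelian free pro-$p$ completion (see~\cite[\S1]{BSP} for a corrected account of their results). Barnea and Schlage-Puchta dealt with generalised Golod--Shafarevich groups, and with groups having many large sections of nilpotency class $2$. More recently, Hanany and Lubotzky~\cite{HL} dealt with the case where $\Delta$ maps onto a non-abelian free group. We will show that no such assumption is needed:

\begin{thm}\label{type}
Let $\Delta$ be a subgroup of finite index in a group $\Gamma$. Then $\Gamma$ has normal subgroup growth of type $n^{\log n}$ if and only if $\Delta$ has.
\end{thm}

In particular, a finitely generated group has growth of this type whenever some subgroup of finite index maps onto a group which does.

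Theorem~\ref{type} is a consequence of a more precise statement. If $\Delta$ is normal in $\Gamma$, let $s_n(\Gamma,\Delta)$ denote the number of subgroups of index at most $n$ in $\Delta$ which are normal in $\Gamma$.

\begin{thm}\label{compare}
Let $\Delta$ be a normal subgroup of finite index $k$ in a group $\Gamma$, let $n\ge 2$, and suppose that $\sigma:=k\log n+\log s_{n^k}(\Gamma,\Delta)$ is finite. Then
\[\log s_n(\Delta)\le 2^{15}k^2\sigma\log\Bigl(2+\frac{(\log n)^2}{\sigma}\Bigr).\]
\end{thm}

\begin{cor}\label{poly}
Let $\Delta$ be a subgroup of finite index in a group $\Gamma$.
\begin{enumerate}
\item If $\Gamma$ has polynomial normal subgroup growth, then there is a constant $c$ such that $s_n(\Delta)\le n^{c\log\log n}$ for all large $n$.
\item For each $\beta\ge 1$, we have $\log s_n(\Gamma)\le(\log n)^{\beta+o(1)}$ if and only if $\log s_n(\Delta)\le(\log n)^{\beta+o(1)}$.
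\end{enumerate}
\end{cor}

Part~(1) falls short of answering the question of Lubotzky and Segal by the factor $\log\log n$, which we have not been able to remove.

These results come from an estimate for the number $\nu(H)$ of normal subgroups of an arbitrary finite group $H$. For any finite group or ring $M$ let $\ell(M)=\log|M|$, and for subgroups let $\ell(X:Y)=\log|X:Y|$. By a {\sl section\/} of $H$ we will always mean a quotient $X/Y$, where $Y\le X$ are both normal in $H$. An abelian section $A$ is a ${\mathbb Z}H$-module under conjugation, and we let $R(A)$ denote the image of ${\mathbb Z}H$ in ${\rm End}\,A$. Define $\tau(H)$ to be the largest of the numbers
\[\ell(H)\qquad\hbox{and}\qquad\frac{\ell(A)^2}{\ell(R(A))},\]
where $A$ ranges over the non-trivial abelian sections of $H$.

\begin{thm}\label{finite}
Let $H$ be a non-trivial finite group, let $m=\ell(H)$, and let $t\ge\tau(H)$. Then
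\[\frac{\tau(H)-2m}{4}\le\log\nu(H)\le 1536\,t\log\Bigl(2+\frac{m^2}{t}\Bigr).\]
\end{thm}

Thus, apart from a logarithmic factor, a group can have many normal subgroups only by having a large abelian section on which it acts through a small ring. We will show that such a section can be moved so that it becomes invariant under a given finite extension of $H$. The same argument answers another question in~\cite{BSP}, concerning characteristic subgroups (see \S\ref{char}). The proofs are elementary, and do not use the classification of finite simple groups.

\section{Combinatorial interpretation}\label{combint}

Our approach has a parallel in the work of Jones, Singerman and Watson~\cite{JSW} on quasiplatonic Riemann surfaces. They decide whether such a surface is symmetric by asking whether a normal subgroup of a triangle group remains normal in some larger group. They construct subgroups with this property by taking cores and intersections, and then by passing to abelian coverings as in~\cite{Macb}. We will describe our results, and the method, in their setting.

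The regular dessins $\mathcal D$ with $n$ edges correspond to the normal subgroups $N$ of index $n$ in the free group $F=\langle X,Y\rangle$. Let $F^*$ be the extension of $F$ by an involution inverting $X$ and $Y$. Then $\mathcal D$ is {\sl reflexible\/} if and only if $N$ is normal in $F^*$; this is condition~(1) of~\cite[Thm~1.1]{JSW}, and it implies that the underlying surface is symmetric.

Now let $L\le F$ be any normal subgroup of $F^*$. It corresponds to a reflexible hypermap $\mathcal U$, which may be infinite. If $\Gamma=F^*/L$ and $\Delta=F/L$, then $s_n(\Delta)$ counts the regular dessins with at most $n$ edges which are quotients of $\mathcal U$, and $s_n(\Gamma,\Delta)$ counts those which are reflexible. Theorem~\ref{compare}, with $k=2$, shows that if $\mathcal U$ has many regular quotients then it has many reflexible quotients, whatever its structure may be. One can include the dualities by using larger finite extensions of $F$.

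There are two obvious ways of making a dessin $\mathcal D$ reflexible. If $\overline N$ corresponds to its mirror image, then $N\cap\overline N$ gives the smallest reflexible covering of $\mathcal D$, and $N\overline N$ gives its largest reflexible quotient (see~\cite{BJNS}). Either operation can lose information. However, let $f(N)$ be the dimension of the largest elementary abelian $p$-quotient of $N$ centralised by $F$, which measures the supply of central coverings of $\mathcal D$. We will see that
\[f(N\cap\overline N)+f(N\overline N)\ge 2f(N),\]
so at least one of these two reflexible dessins has as many such coverings as $\mathcal D$ has. For extensions of larger index one repeats these operations until $f$ is as large as possible, as in the measuring argument of Chermak and Delgado~\cite{CD}.

\section{Groups containing large abelian sections}

In order to prove Theorem~\ref{finite}, we need to know that a group in which every element has a small normal closure has a large abelian section, and we need a dual statement for characters. The first lemma is related to Neumann's theorem on groups with bounded conjugacy classes~\cite{Neu}, and to Flanders's work on spaces of matrices of bounded rank~\cite{Fla}. Since we need bounds which are linear in $c$, we give complete proofs.

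Let a group $\Omega$ act on a finite group $M$. For $x\in M$ and $V\le\Omega$, let $C(x,V)$ be the smallest $\Omega$-invariant normal subgroup of $M$ containing the elements $[x,v]=x^{-1}x^v$ for all $v\in V$.

\begin{lemma}\label{primal}
Let $U$ be a finite subgroup of $\Omega$ such that $\ell(C(x,U))\le c$ for all $x\in M$. Then there are a subgroup $V\le U$ and an $\Omega$-invariant normal subgroup $X$ of $M$, with $\ell(U:V)\le 16c$ and $\ell(X)\le 16c$, such that $V$ acts trivially on $M/X$.
\end{lemma}

\noindent{\sl Proof.} We will find $V$ and $X$, with $\ell(U:V)\le 4c$ and $\ell(X)\le 4c$, such that the hypothesis holds for $V$ and $M/X$ with $3c/4$ in place of $c$. This is sufficient: we can repeat the step until the bound is less than $1$, when the action is trivial, and $4c\sum_{j\ge 0}(3/4)^j=16c$.

Let $X_0=1$. For $i=1,\ldots,4$ choose $a_i\in M$ so that $X_i:=C(a_i,U)X_{i-1}$ is as large as possible. Let $X=X_4$, and let $V$ be the subgroup of $U$ fixing $a_1,\ldots,a_4$. The $U$-orbit of $a_i$ lies in $a_iC(a_i,U)$, so $\ell(U:V)\le 4c$, and clearly $\ell(X)\le 4c$. If $\ell(X_i:X_{i-1})\le 3c/4$ for some $i$, then the choice of $a_i$ gives $\ell(C(x,U)X/X)\le 3c/4$ for all $x$, as required. We may therefore assume that $\ell(X)>3c$.

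Fix $x\in M$, and let $P=C(x,U)$. Then $\ell(XP/P)>2c$, so $\ell(X_iP:X_{i-1}P)>c/2$ for some $i$. Putting $a=a_i$ we have $\ell(C(a,U)P/P)>c/2$. Let $Q=C(ax,U)$. The identity
\[[ax,u]=[a,u]^x[x,u]\]
shows that $QP=C(a,U)P$, and, since $V$ fixes $a$, that $C(x,V)\le Q\cap P$. Hence
\[c\ge\ell(Q)=\ell(QP/P)+\ell(Q\cap P)>\frac{c}{2}+\ell(C(x,V)),\]
so $\ell(C(x,V))<c/2$. \hfill$\square$

\begin{lemma}\label{ring}
Let $A$ be a finite module for a finite group $H$, and suppose that $\ell(B)\le c$ for every cyclic submodule $B$. Then $A$ has a submodule $A_1$ with $\ell(A_1)\le 16c$ and $\ell(R(A/A_1))\le 16c$.
\end{lemma}

\noindent{\sl Proof.} Let the additive group $U$ of $R(A)$ act on $M=A\oplus A$ by $u:(a,b)\mapsto(a,b+ua)$, and let $\Omega$ be generated by $U$ and the diagonal action of $H$. If $x=(a,b)$ then $C(x,U)=0\oplus R(A)a$, so Lemma~\ref{primal} applies. With $V$ and $X$ as given there, let $A_1=\{b\mid(0,b)\in X\}$. This is a submodule with $\ell(A_1)\le 16c$. Since $V$ annihilates $A/A_1$, we have $|R(A/A_1)|\le|U:V|$. \hfill$\square$

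\medskip

Now let $M$ be a section of a finite group $H$. For each irreducible complex character $\chi$ of $M$, let $K_\chi=\bigcap_{h\in H}\ker\chi^h$. The next lemma is a variant of the theorem of Isaacs and Passman~\cite{IP} on groups with bounded character degrees (see~\cite{CHMN} for polynomial bounds in that theorem).

\begin{lemma}\label{dual}
If $\ell(M/K_\chi)\le c$ for all irreducible characters $\chi$ of $M$, then $M$ has an $H$-invariant abelian subgroup $A$ with $\ell(M:A)\le 16c$.
\end{lemma}

\noindent{\sl Proof.} For each $H$-invariant subgroup $V\le M$ define
\[Z_\chi(V)=\{v\in V\mid[v,V]\le K_\chi\}.\]
This is an $H$-invariant subgroup, and $Z_\chi(W)\ge W\cap Z_\chi(V)$ whenever $W\le V$. Suppose that $\ell(V:Z_\chi(V))\le c$ for all $\chi$, as is the case for $V=M$. We will find an $H$-invariant subgroup $W\le V$ with $\ell(V:W)\le 4c$ and $\ell(W:Z_\chi(W))\le 3c/4$ for all $\chi$. As before, repeating this step gives a subgroup $A$ with $\ell(M:A)\le 16c$ and $[A,A]\le\bigcap_\chi K_\chi=1$.

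Write $Z_\chi$ for $Z_\chi(V)$, and let $V_0=V$. For $i=1,\ldots,4$ choose an irreducible character $\theta_i$ so that $V_i:=V_{i-1}\cap Z_{\theta_i}$ is as small as possible. Let $W=V_4$, so that $\ell(V:W)\le 4c$. If $\ell(V_{i-1}:V_i)\le 3c/4$ for some $i$, then $\ell(W:W\cap Z_\chi)\le 3c/4$ for all $\chi$, as required. We may therefore assume that $\ell(V:W)>3c$.

Fix $\chi$, and let $Q=Z_\chi$. Then $\ell(Q:Q\cap W)>2c$, so $\ell(Q\cap V_{i-1}:Q\cap V_i)>c/2$ for some $i$. Putting $\theta=\theta_i$ and $P=Z_\theta$ we have $\ell(Q:P\cap Q)>c/2$. Let $\xi$ be an irreducible constituent of $\theta\chi$. Then $\chi$ is a constituent of $\xi\overline\theta$, and $\theta$ is a constituent of $\xi\overline\chi$, so
\[K_\xi\cap K_\theta\le K_\chi\qquad\hbox{and}\qquad K_\xi\cap K_\chi\le K_\theta.\]

Let $E=Z_\xi\cap PQ$. The second of these inclusions gives $E\cap Q\le P\cap Q$. If $ab\in E$ with $a\in P$ and $b\in Q$, then for each $a'\in P$ we have $[ab,a']\in K_\xi\cap K_\theta\le K_\chi$. Since $b$ is central in $V$ modulo $K_\chi$, it follows that $[a,a']\in K_\chi$. Thus $E\le Z_\chi(P)Q$. Now $Z_\chi(P)\cap Q=P\cap Q$, so
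\[|E|=|EQ/Q|\,|E\cap Q|\le|Z_\chi(P)Q/Q|\,|P\cap Q|=|Z_\chi(P)|.\]
Hence
\[c\ge\ell(V:Z_\xi)\ge\ell(PQ:E)\ge\ell(Q:P\cap Q)+\ell(P:Z_\chi(P)),\]
giving $\ell(P:Z_\chi(P))<c/2$. Since $W\le P$, we have $\ell(W:Z_\chi(W))<c/2$. \hfill$\square$

\medskip

Together, these lemmas show that $\tau(H)$ controls every section of $H$:

\begin{lemma}\label{step}
Let $M$ be a non-trivial section of a finite group $H$, let $q=\ell(M)$, and let $t\ge\tau(H)$. Then
\begin{enumerate}
\item some $x\in M$ satisfies $\ell(\langle x^H\rangle)\ge q^2/(96t)$, and
\item some irreducible character $\chi$ of $M$ satisfies $\ell(M/K_\chi)\ge q^2/(96t)$.
\end{enumerate}
\end{lemma}

\noindent{\sl Proof.} In case~(1) let $c$ be the largest value of $\ell(\langle x^H\rangle)$. Apply Lemma~\ref{primal} with $\Omega=H/Y$ and $U=M$, where $Y$ is the denominator of the section $M$. This gives an $H$-invariant subgroup $X$ with $\ell(X)\le 16c$, such that the centre $A_0$ of $M/X$ has index at most $2^{16c}$. The cyclic submodules of $A_0$ have order at most $2^c$, so Lemma~\ref{ring} gives an abelian section $A$ of $H$ with
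\begin{equation}\label{big}
\ell(A)\ge q-48c\qquad\hbox{and}\qquad\ell(R(A))\le 16c.
\end{equation}

In case~(2) let $c$ be the largest value of $\ell(M/K_\chi)$, and let $A_0$ be the abelian subgroup given by Lemma~\ref{dual}. Each element $\lambda$ of the dual module $\hat A_0$ lies under some irreducible character $\chi$ of $M$, and $K_\chi\cap A_0\le\bigcap_h\ker\lambda^h$. The index of this last subgroup in $A_0$ is the order of the submodule generated by $\lambda$, which is therefore at most $2^c$. We can thus apply Lemma~\ref{ring} to $\hat A_0$. The resulting quotient of $\hat A_0$ is the dual of a submodule $A\le A_0$. Since $R(A)$ and $R(\hat A)$ are anti-isomorphic, $A$ also satisfies~(\ref{big}).

In either case, if $q\ge 96c$ then $t\ge(q/2)^2/(16c)$, so $c\ge q^2/(64t)$. Otherwise $c>q/96\ge q^2/(96t)$, since $q\le\ell(H)\le t$. \hfill$\square$

\section{Proof of Theorems~\ref{type}, \ref{compare} and~\ref{finite}}

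We first prove Theorem~\ref{finite}, in \S\ref{lower} and \S\ref{upper}. We then compare $\tau(H)$ with the number of normal subgroups of an extension of $H$, and deduce the results about infinite groups.

\subsection{A large section gives many normal subgroups}\label{lower}

Let $A$ be a finite module with exactly $s$ submodules. Let $a=\ell(A)$, and suppose that $\ell(R(A))\le\rho$, where $\rho>0$. Put $r=\lfloor a/(2\rho)\rfloor$. Each of the $2^{ra}$ ordered $r$-tuples in $A$ generates a submodule of order at most $2^{r\rho}\le 2^{a/2}$, and each such submodule contains at most $2^{ra/2}$ of these $r$-tuples. Thus $\log s\ge ra/2\ge a^2/(4\rho)-a/2$, that is,
\begin{equation}\label{count}
\frac{a^2}{\rho}\le 4\log s+2a.
\end{equation}
The submodules of an abelian section of $H$ correspond to distinct normal subgroups of $H$, so this gives the lower bound in Theorem~\ref{finite}.

\subsection{The upper bound}\label{upper}

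We will locate a normal subgroup by trapping it in smaller and smaller sections. Let $T=384t$, and for $q\ge 0$ define
\[\delta(q)=\max\Bigl(1,\frac{q^2}{T}\Bigr)\qquad\hbox{and}\qquad F(q)=4\int_0^q\frac{u}{\delta(u)}\,du.\]
If $1\le q\le m$ then $\delta(q)\le q$. Since $\delta$ is non-decreasing, it follows that
\begin{equation}\label{increment}
F(q)-F(q-\delta(q))\ge\frac{4}{\delta(q)}\int_{q-\delta(q)}^qu\,du=4q-2\delta(q)\ge 2q.
\end{equation}

We claim that if $X/Y$ is a section of $H$ with $\ell(X/Y)=q$, then at most $2^{F(q)}$ normal subgroups $N$ of $H$ satisfy $Y\le N\le X$. We use induction on $|X/Y|$. The case $X=Y$ is trivial, so let $q\ge 1$. For each such $N$ there are two possibilities:

\begin{enumerate}
\item If $\ell(N/Y)\ge q/2$, then Lemma~\ref{step}(1) gives an element $x\in N/Y$ whose normal closure $Y_1/Y$ satisfies $\ell(Y_1/Y)\ge q^2/T$. This closure is non-trivial, so $\ell(Y_1/Y)\ge\delta(q)$. We have $Y_1\le N\le X$, and $Y_1$ is determined by an element of $X/Y$.

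\item Otherwise $\ell(X/N)>q/2$. In the same way, Lemma~\ref{step}(2) gives an irreducible character $\chi$ of $X/N$, with $K_\chi=X_1/N$, such that $\ell(X/X_1)\ge\delta(q)$. We have $Y\le N\le X_1$, and $X_1$ is determined by $\chi$, regarded as an irreducible character of $X/Y$.
\end{enumerate}

The group $X/Y$ has $2^q$ elements and at most $2^q$ irreducible characters. Hence there is a list of at most $2^{q+1}\le 2^{2q}$ sections, each of order at most $2^{q-\delta(q)}$, such that every $N$ lies within one of them. By the induction hypothesis and~(\ref{increment}), the number of subgroups $N$ is at most $2^{2q+F(q-\delta(q))}\le 2^{F(q)}$, proving the claim.

Taking $X/Y=H$ gives $\log\nu(H)\le F(m)$. If $m^2\le T$ then $F(m)=2m^2\le 2T$, and otherwise $F(m)=2T(1+\ln(m^2/T))$. In either case $F(m)\le 4T\log(2+m^2/t)$, which completes the proof of Theorem~\ref{finite}. \hfill$\square$

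\subsection{Making a section invariant}\label{invariant}

\begin{lemma}\label{transfer}
Let $H$ be a normal subgroup of index $k$ in a finite group $G$, and let $s$ be the number of normal subgroups of $G$ contained in $H$. Then
\[\tau(H)\le 16k^2(\ell(H)+\log s).\]
\end{lemma}

\noindent{\sl Proof.} Let $A=X/Y$ be a non-trivial abelian section of $H$, with $a=\ell(A)$ and $\rho=\ell(R(A))$. If $a<2k\rho$ then $a^2/\rho<2k\,\ell(H)$, so we may assume that $a\ge 2k\rho$.

The annihilator of $A$ is an ideal of index $2^\rho$ in ${\mathbb Z}H$, with at most $k$ conjugates under $G$. Their intersection is a $G$-invariant ideal $I$ with $\ell({\mathbb Z}H/I)\le k\rho$. Let
\[D=\{h\in H\mid h-1\in I\}.\]
This is a normal subgroup of $G$, and $\ell(H:D)\le k\rho$ since $H/D$ embeds in the group of units of ${\mathbb Z}H/I$.

For each normal subgroup $N$ of $H$ contained in $D$, let $N/N^*$ be the largest abelian section of $H$ with numerator $N$ which is annihilated by $I$, and let $f(N)=\ell(N/N^*)$. Note that $D$ centralises $N/N^*$. If $N_1$ and $N_2$ are two such subgroups, then $(N_1\cap N_2)/(N_1^*\cap N_2^*)$ embeds in $N_1/N_1^*\times N_2/N_2^*$, so it is abelian and annihilated by $I$. The same is true of $N_1N_2/N_1^*N_2^*$: it is generated by the images of $N_1/N_1^*$ and $N_2/N_2^*$, and these are central in it because $N_1N_2\le D$. Thus
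\[(N_1\cap N_2)^*\le N_1^*\cap N_2^*\qquad\hbox{and}\qquad(N_1N_2)^*\le N_1^*N_2^*.\]
Applying the formula $|P\cap Q|\,|PQ|=|P|\,|Q|$ to the pairs $N_1, N_2$ and $N_1^*, N_2^*$, we obtain
\begin{equation}\label{super}
f(N_1\cap N_2)+f(N_1N_2)\ge f(N_1)+f(N_2).
\end{equation}

It follows that if $f$ attains its maximum at $N_1$ and $N_2$, then it also does so at $N_1N_2$. There is therefore a unique largest subgroup $M$ at which the maximum is attained. Since $I$ and $D$ are $G$-invariant, $f$ is preserved by conjugation in $G$, so $M$ and $M^*$ are normal in $G$.

The section $(X\cap D)/(Y\cap D)$ is isomorphic to a submodule of index at most $|H:D|$ in $A$. Hence the $G$-module $B=M/M^*$ satisfies
\[\ell(B)\ge f(X\cap D)\ge a-k\rho\ge\frac{a}{2}.\]
Now ${\mathbb Z}G$ is a sum of $k$ translates of ${\mathbb Z}H$, so its image in ${\rm End}\,B$ has order at most $|{\mathbb Z}H/I|^k\le 2^{k^2\rho}$. Since $B$ has at most $s$ submodules for $G$, inequality~(\ref{count}) gives
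\[\frac{(a/2)^2}{k^2\rho}\le 4\log s+2\ell(H),\]
and the result follows. \hfill$\square$

\subsection{The passage to infinite groups}\label{infinite}

We can now prove Theorem~\ref{compare}. If $N$ is a normal subgroup of index at most $n$ in $\Delta$, then its core $K$ in $\Gamma$ has index at most $n^k$ in $\Delta$. There are at most $s_{n^k}(\Gamma,\Delta)\le 2^\sigma$ possibilities for $K$. Given $K$, let $G=\Gamma/K$ and $H=\Delta/K$. Then $\ell(H)\le k\log n$, and at most $s_{n^k}(\Gamma,\Delta)$ normal subgroups of $G$ lie in $H$, so Lemma~\ref{transfer} gives $\tau(H)\le 16k^2\sigma$. By Theorem~\ref{finite}, with $t=16k^2\sigma$,
\[\log\nu(H)\le 24576\,k^2\sigma\log\Bigl(2+\frac{(\log n)^2}{\sigma}\Bigr).\]
(If $H=1$ this is trivial.) Since $N$ is determined by $K$ and $N/K$, adding $\sigma$ to this bound proves the theorem. \hfill$\square$

\medskip

For Theorem~\ref{type} and Corollary~\ref{poly}, let $\Delta_0$ be the core of $\Delta$ in $\Gamma$, and let $k=|\Gamma:\Delta_0|$. Let $\Lambda=\Gamma$ or $\Delta$. If $N$ is normal of index at most $n$ in $\Lambda$, then $N/(N\cap\Delta_0)$ is a subgroup of order at most $k$ in a group of order at most $kn$, and it is generated by at most $\log k$ elements. Thus
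\[s_n(\Lambda)\le(kn)^{\log k}s_n(\Lambda,\Delta_0).\]
Taking $\Lambda=\Gamma$, and using $s_n(\Gamma,\Delta_0)\le s_{kn}(\Delta)$, we obtain
\begin{equation}\label{easy}
\log s_n(\Gamma)\le\log s_{kn}(\Delta)+O(\log n).
\end{equation}
Taking $\Lambda=\Delta$, and applying Theorem~\ref{compare} to $\Delta_0$ and $\Gamma$, we obtain
\begin{equation}\label{hard}
\log s_n(\Delta)=O\Bigl(\sigma\log\Bigl(2+\frac{(\log n)^2}{\sigma}\Bigr)\Bigr),
\end{equation}
where $\log n\le\sigma\le k\log n+\log s_{kn^k}(\Gamma)$.

By~(\ref{easy}), if $\log s_n(\Delta)$ is $O((\log n)^2)$ or $o((\log n)^2)$ then so is $\log s_n(\Gamma)$. Conversely, suppose that one of these bounds holds for $\Gamma$, and write $\sigma=\varepsilon(\log n)^2$. Then $\varepsilon$ is bounded or tends to $0$ respectively, and the same is true of $\varepsilon\log(2+1/\varepsilon)$. By~(\ref{hard}) the same bound holds for $\Delta$. This proves Theorem~\ref{type}. Corollary~\ref{poly} also follows from~(\ref{easy}) and~(\ref{hard}), since the last factor in~(\ref{hard}) is at most $\log(2+\log n)$. \hfill$\square$

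\subsection{Characteristic subgroups}\label{char}

Let $G$ be a finitely generated pro-$p$ group. For an open normal subgroup $N$, let $d_G(N)$ be the least number of generators of $N$ as a normal subgroup, that is, the dimension of $N/N^p[N,G]$. Suppose that $d_G(N)\ge c\log|G:N|$ for infinitely many $N$, where $c>0$. Barnea and Schlage-Puchta~\cite[Problem~3]{BSP} asked whether $d_G(C)/\log|G:C|$ could nevertheless tend to $0$ as $C$ ranges over the open characteristic subgroups. This cannot happen.

Given such a subgroup $N$, choose an open characteristic subgroup $K\le N$, and consider the function
\[f(M)=d_G(M)-\frac{c}{2}\log|G:M|\]
on the normal subgroups $M\ge K$. The argument in \S\ref{invariant}, with $M^*=M^p[M,G]$, shows that $d_G$ satisfies~(\ref{super}). The function $\log|G:M|$ satisfies it with equality, so $f$ satisfies~(\ref{super}). The largest subgroup $C$ maximising $f$ is therefore characteristic, and
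\[d_G(C)-\frac{c}{2}\log|G:C|\ge f(N)\ge\frac{c}{2}\log|G:N|.\]
Letting $|G:N|\to\infty$, we obtain infinitely many open characteristic subgroups $C$ with $d_G(C)\ge\frac{c}{2}\log|G:C|$.

\subsection{Example of the logarithmic factor}\label{example}

The logarithm in the upper bound of Theorem~\ref{finite} is needed, even for abelian groups. For $L\ge 1$ let
\[H=H_0\times\cdots\times H_L,\]
where $H_j$ is a direct product of $2^{L-j}$ cyclic groups of order $2^{4^j}$. Then $4^L\le m<2\cdot 4^L$. If a section $A$ of $H$ has exponent $2^e$ then $\ell(R(A))=e$, and since $A$ is isomorphic to a subgroup of $H$ we have
\[\ell(A)\le\sum_{j=0}^L2^{L-j}\min(4^j,e)\le 2^{L+2}\sqrt e.\]
We can therefore take $t=16\cdot 4^L$, and Theorem~\ref{finite} gives $\log\nu(H)=O(L\,4^L)$.

On the other hand, if $j<L$ then $H_j\cong B\times B$ for a group $B$ with $\ell({\rm End}\,B)=4^{L-1}$, and the graphs of the endomorphisms of $B$ are distinct subgroups of $H_j$. Taking products of these, we see that $\log\nu(H)\ge L\,4^{L-1}$.

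Thus the upper bound is attained to within a constant factor. This does not show that the logarithm is needed in Theorem~\ref{compare}. It shows only that an invariant finer than $\tau(H)$ would be required in order to answer the question of Lubotzky and Segal by this method.

\begin{thebibliography}{99}

\bibitem{BSP} Y.~Barnea and J.-C.~Schlage-Puchta, Large normal subgroup growth and large characteristic subgroup growth, arXiv:1703.07866.

\bibitem{BJNS} A.~Breda d'Azevedo, G.~A.~Jones, R.~Nedela and M.~\v Skoviera, Chirality groups of maps and hypermaps, {\sl J.~Algebraic Combin.} 29 (2009), 337--355.

\bibitem{CD} A.~Chermak and A.~Delgado, A measuring argument for finite groups, {\sl Proc. Amer. Math. Soc.} 107 (1989), 907--914.

\bibitem{CHMN} J.~P.~Cossey, Z.~Halasi, A.~Mar\'oti and H.~N.~Nguyen, On a conjecture of Gluck, {\sl Math.~Z.} 279 (2015), 1067--1080.

\bibitem{Fla} H.~Flanders, On spaces of linear transformations with bounded rank, {\sl J.~London Math. Soc.} 37 (1962), 10--16.

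\bibitem{HL} L.~Hanany and A.~Lubotzky, Characteristic subgroup growth, preprint, 2025.

\bibitem{IP} I.~M.~Isaacs and D.~S.~Passman, Groups with representations of bounded degree, {\sl Canad. J.~Math.} 16 (1964), 299--309.

\bibitem{JSW} G.~A.~Jones, D.~Singerman and P.~D.~Watson, Symmetries of quasiplatonic Riemann surfaces, {\sl Rev. Mat. Iberoam.} 31 (2015), 1403--1414.

\bibitem{Lub} A.~Lubotzky, Enumerating boundedly generated finite groups, {\sl J.~Algebra\/} 238 (2001), 194--199.

\bibitem{LS} A.~Lubotzky and D.~Segal, {\sl Subgroup Growth}, Progress in Mathematics 212, Birkh\"auser, Basel, 2003.

\bibitem{Macb} A.~M.~Macbeath, On a theorem of Hurwitz, {\sl Proc. Glasgow Math. Assoc.} 5 (1961), 90--96.

\bibitem{Man} A.~Mann, Enumerating finite groups and their defining relations, {\sl J.~Group Theory\/} 1 (1998), 59--64.

\bibitem{MSP} T.~W.~M\"uller and J.-C.~Schlage-Puchta, Normal growth of large groups, II, {\sl Arch. Math.} 84 (2005), 289--291.

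\bibitem{Neu} B.~H.~Neumann, Groups covered by permutable subsets, {\sl J.~London Math. Soc.} 29 (1954), 236--248.

\end{thebibliography}

\end{document}
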